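\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\allowdisplaybreaks

\begin{document}

\title[The defocusing cubic NLW in dimension five]{A Short Proof of Scattering for Critically Bounded Solutions of the Defocusing Cubic Wave Equation in Dimension Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 35L71, 35B44, 35B53, 35P25}

\begin{abstract}
We give a short proof of Bulut's theorem that a solution of $u_{tt}-\Delta u+u^3=0$ in five space dimensions is global and scatters if it stays bounded in $\dot H^{3/2}\times\dot H^{1/2}$. No symmetry is assumed, and the scattering norm is bounded in terms of the critical norm alone. The theorem is reduced by a weak limit to a Liouville theorem for solutions without radiation, which is proved by inserting the energy flux through light cones into the double Duhamel integral. The argument uses no profile decomposition, stability theory or minimal counterexample.
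\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align*}
\textrm{(NLW)}\quad\left\lbrace\begin{array}{rl}u_{tt}-\Delta u+u^3&=0,\\
(u,u_t)|_{t=0}&=(u_0,u_1)\in \dot{H}^{3/2}\times\dot{H}^{1/2},\end{array}\right.
\end{align*}
for a real-valued function $u$ on $I\times\R^5$, where $I$ is a time interval. The data are taken in the critical space, whose norm is unchanged by the symmetry $u(t,x)\mapsto\lambda u(\lambda t,\lambda x)$. The {\it energy}
\begin{align*}
E=\int_{\R^5}\cE(t,x)\,dx,\qquad \cE=\tfrac12u_t^2+\tfrac12|\nabla u|^2+\tfrac14u^4,
\end{align*}
lies half a derivative below this space. Thus (NLW) is energy-supercritical, and for our data $E$ may be infinite.

Write $S(t)(u_0,u_1)$ for the free wave with data $(u_0,u_1)$. By a {\it strong solution} we mean a solution of
\begin{align}
u(t)=S(t)(u_0,u_1)-\int_0^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}u(\tau)^3\,d\tau\label{duhamel}
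\end{align}
with $(u,u_t)\in C(K;\dot H^{3/2}\times\dot H^{1/2})$ and $u\in L^6(K\times\R^5)$ on each compact $K\subset I$. Our purpose is to give a new proof of the following result.

\begin{theorem}[Bulut \cite{Bulut5}]\label{main}
Let $u$ be a strong solution of (NLW), let $I$ be its maximal interval of existence, and assume that
\begin{align*}
\sup_{t\in I}\norm{(u(t),u_t(t))}_{\dot H^{3/2}\times\dot H^{1/2}}\leq A<\infty.
\end{align*}
Then $I=\R$ and $\norm{u}_{L^6(\R\times\R^5)}\leq C(A)$. Moreover, there are free waves $u^\pm$ with data in $\dot H^{3/2}\times\dot H^{1/2}$ such that
\begin{align*}
\lim_{t\to\pm\infty}\norm{(u(t)-u^\pm(t),u_t(t)-u_t^\pm(t))}_{\dot H^{3/2}\times\dot H^{1/2}}=0.
\end{align*}
\end{theorem}

For defocusing energy-critical equations the corresponding a priori bound is supplied by the energy, and global regularity goes back to Struwe \cite{Struwe}, Grillakis \cite{Grillakis} and Shatah and Struwe \cite{ShatahStruwe}. In the supercritical range the defocusing sign is not always enough. Cadiot, Ionescu and Palasek \cite{CIP} and Shao, Wei and Zhang \cite{SWZ} have recently constructed real blow-up solutions for other pairs of dimension and power, among them the cubic equation in dimensions $d\geq9$ \cite{CIP}.

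Scattering for supercritical waves under a bound on the critical norm was first proved by Kenig and Merle \cite{KMsuper}, for radial solutions in $d=3$, with their concentration compactness method \cite{KMcrit}. Killip and Visan treated general data in $d=3$ \cite{KV3} and radial data in higher dimensions for a range of powers \cite{KVrad}. The cubic equation was settled by Bulut in three papers, devoted to $d\geq6$ \cite{Bulut6}, to radial data in $d=5$ \cite{BulutRad}, and to general data in $d=5$ \cite{Bulut5}. Dodson and Lawrie \cite{DL} proved the radial five-dimensional result for the focusing sign.

The only earlier proof of Theorem \ref{main} known to us is that of \cite{Bulut5}, which adapts \cite{KV3}. It starts from a minimal counterexample, almost periodic modulo symmetries, and distinguishes three scenarios for its frequency scale. Most of the work goes into showing that the two global scenarios have finite energy. This takes a quantitative spatial decay estimate, a proof that the solution moves more slowly than light, a family of space-time cutoffs, an oscillatory integral estimate (weak diffraction), and an iteration in the Sobolev exponent. None of these steps is needed below, nor is the minimal counterexample. Apart from textbook analysis, we quote only the Strichartz estimates.

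\subsection{Outline of the proof of Theorem \ref{main}}

To a real function $u$ we always associate
\begin{align*}
w(t)=u(t)+i|\nabla|^{-1}u_t(t),\qquad f(t)=e^{it|\nabla|}w(t).
\end{align*}
Then $\norm{f(t)}_{\dot H^{3/2}}=\norm{w(t)}_{\dot H^{3/2}}$ is the critical norm of $(u(t),u_t(t))$, and \eqref{duhamel} becomes
\begin{align}
f(t)-f(s)=-i\int_s^te^{i\tau|\nabla|}|\nabla|^{-1}u(\tau)^3\,d\tau,\qquad s,t\in I.\label{profile}
\end{align}

\begin{definition}
A weak solution with bound $A$ on $I$ is a function $u=\operatorname{Re}w$, where $w:I\to\dot H^{3/2}$ is weakly continuous, $\norm{w(t)}_{\dot H^{3/2}}\leq A$ for all $t\in I$, and \eqref{profile} holds. It is nonradiative if $I=\R$ and $f(t)\rightharpoonup0$ weakly in $\dot H^{3/2}$ both as $t\to+\infty$ and as $t\to-\infty$. In that case we set $f(\pm\infty)=0$.
\end{definition}

The last condition is the reduced Duhamel formula, known for almost periodic solutions from \cite{TVZ,KV3}. We take it as a definition, and assume neither compactness nor any space-time integrability. The heart of the paper is a Liouville theorem for this class.

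\begin{theorem}\label{liouville}
Every nonradiative solution vanishes identically.
\end{theorem}

The proofs have four steps.
\begin{itemize}
\item If the low frequencies of a nonradiative solution are small, then $u$ and $\cE$ are better integrable than scaling predicts.
\item Such a solution has finite energy. To see this we pair the forward and backward Duhamel formulas. The dispersive estimate alone leads to the integral $\iint_{s<0<t}\jap{t-s}^{-2}\,ds\,dt$, and its logarithmic divergence is the difficulty of dimension five. But the wave kernel is concentrated near a light cone, where the energy flux controls $u^4$. This gains a power of $t-s$. The resulting inequality, together with the Morawetz estimate, forces $u=0$.
\item Low frequencies can be made small by rescaling at a point of concentration whose length scale is locally the largest, and taking a weak limit. This gives Theorem \ref{liouville}.
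\item If a strong solution on $[a,b]$ has a large $L^6$ norm, it concentrates on some subinterval on which the two free waves issued from the times $a$ and $b$ are small. Were Theorem \ref{main} false, a weak limit would give a nonzero nonradiative solution.
\end{itemize}

Many of the ingredients are borrowed. The route from improved integrability through finite energy to the Morawetz estimate is that of \cite{KV3,Bulut6,Bulut5}, with roots in \cite{KVNLS}; our first step is a variant of \cite[Proposition 3.1]{Bulut5}. The double Duhamel pairing comes from \cite{CKSTT}, and Tao \cite{TaoAttr} applied it to general bounded solutions after subtracting their radiation. Estimating a single Duhamel integral by the flux is classical in three dimensions \cite{Jorgens,Struwe}, while in \cite{KV3,Bulut5} the flux serves to bound the speed of the solution. The third step resembles the doubling argument of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. The fourth uses the interval decomposition of Bourgain \cite{Bourgain} and Tao \cite{TaoRad}, and, as in \cite{ESS}, the vanishing of a blow-up limit at its final time. What we add is the use of the flux inside the double Duhamel integral, and the observation that Theorem \ref{liouville} can replace the whole theory of minimal counterexamples.

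\subsection*{Outline of the paper}

Section \ref{s2} collects linear estimates and their immediate consequences. The improved integrability is proved in Section \ref{s3} and the flux bounds in Section \ref{s4}. Section \ref{s5} contains the second step above, and Section \ref{s6} the last two.

\section{Preliminaries}\label{s2}

\subsection{Notation}

The bound $A$ is fixed throughout, and the constants implicit in $\lesssim$ and $\sim$ may depend on it. We write $\jap{x}=(1+|x|^2)^{1/2}$ and $\norm{\cdot}_p=\norm{\cdot}_{L^p(\R^5)}$, and abbreviate $L^p(J\times\R^5)$ to $L^p(J)$ for a time interval $J$.

For a weak solution, Sobolev embedding gives
\begin{align}
\norm{u(t)}_5+\norm{\nabla_{t,x}u(t)}_{5/2}+\norm{\cE(t)}_{5/4}\lesssim1.\label{sobolev}
\end{align}
In particular $u^3$ is bounded in $L^{5/3}\subset\dot H^{-1/2}$. Hence the integral in \eqref{profile} converges in $\dot H^{1/2}$, and
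\begin{align}
\norm{f(t)-f(s)}_{\dot H^{1/2}}\lesssim|t-s|.\label{lip}
\end{align}
Differentiating \eqref{profile} recovers $u_t=|\nabla|\operatorname{Im}w$ and $u_{tt}-\Delta u+u^3=0$ in the sense of distributions. Scaling, space-time translations and time reversal preserve the classes of weak and of nonradiative solutions with bound $A$.

The letters $M,N$ denote elements of $2^{\mathbb Z}$. Fix a smooth radial $\phi:\R^5\to[0,1]$ with $\phi=1$ for $|\xi|\leq1$ and $\phi=0$ for $|\xi|\geq2$. Let $P_{\leq N}$ be the Fourier multiplier with symbol $\phi(\xi/N)$, and put $P_N=P_{\leq N}-P_{\leq N/2}$ and $P_{>N}=1-P_{\leq N}$. These operators have real kernels, so $|P_Nu|\leq|P_Nw|$. We use Bernstein's inequalities freely.

\subsection{Strichartz estimates}

Let $t_0\in J$ and
\begin{align*}
z(t)=e^{-i(t-t_0)|\nabla|}z_0+\int_{t_0}^te^{-i(t-\tau)|\nabla|}|\nabla|^{-1}G(\tau)\,d\tau.
\end{align*}
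The Strichartz estimates \cite{Strichartz,GinibreVelo,KeelTao} provide an absolute constant $C_0$ with
\begin{align}
\norm{z}_{L^3(J)}&\leq C_0\big(\norm{z_0}_{\dot H^{1/2}}+\norm{G}_{L^{3/2}(J)}\big),\label{str1}\\
\norm{z}_{C(J;\dot H^{3/2})}+\norm{z}_{L^6(J)}+\norm{\nabla z}_{L^3(J)}&\leq C_0\big(\norm{z_0}_{\dot H^{3/2}}+\norm{\nabla G}_{L^{3/2}(J)}\big).\label{str2}
\end{align}
Local existence of strong solutions for all data in $\dot H^{3/2}\times\dot H^{1/2}$ follows as usual from \eqref{str2} and H\"older's inequality, by contraction in the norm $\norm{u}_{L^6(J)}+\norm{\nabla u}_{L^3(J)}$. Put $\epsilon_0=(6C_0)^{-1/2}$.

\begin{lemma}\label{local}
If $u$ is a strong solution with bound $A$ on a compact interval $J$ and $\norm{u}_{L^6(J)}\leq\epsilon_0$, then $\norm{\nabla u}_{L^3(J)}\lesssim1$.
\end{lemma}

\begin{proof}
The difference quotient $Du=|y|^{-1}(u(t,x+y)-u(t,x))$ belongs to $L^\infty_t(L_x^{5/2}\cap L_x^5)$, hence to $L^3(J)$. By \eqref{str1} applied to $Dw$,
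\begin{align*}
\norm{Du}_{L^3(J)}\leq C_0\big(A+3\epsilon_0^2\norm{Du}_{L^3(J)}\big).
\end{align*}
So $\norm{Du}_{L^3(J)}\leq2C_0A$ for every $y\neq0$.
\end{proof}

\subsection{Dispersive estimates}

Let $\psi\in C_c^\infty((0,\infty))$. The convolution kernel $K_N(t,\cdot)$ of $e^{it|\nabla|}\psi(|\nabla|/N)$ satisfies the standard bound
\begin{align}
|K_N(t,x)|\lesssim_\psi N^5\jap{Nt}^{-2}\jap{N(|x|-|t|)}^{-2}.\label{kernel}
\end{align}
Indeed, by scaling we may take $N=1$. The Fourier transform of surface measure on $S^4$ has the form $\sum_\pm e^{\pm i|x|}a_\pm(|x|)$ with $|a_\pm^{(k)}(r)|\lesssim_k\jap{r}^{-2-k}$. Four integrations by parts in $|\xi|$ therefore give $|K_1(t,x)|\lesssim\jap{x}^{-2}\jap{|x|-|t|}^{-4}$, and it remains to use $\jap{t}\lesssim\jap{x}\jap{|x|-|t|}$.

\begin{lemma}\label{taillemma}
Let $u$ be a weak solution with bound $A$ on $I$, and let $s,t\in I$ satisfy $0\leq t\leq s$ or $s\leq t\leq0$. Then
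\begin{align}
\norm{P_N(f(t)-f(s))}_5\lesssim\jap{Nt}^{-1/5}\,N\sup_{\tau\in I}\norm{P_N(u(\tau)^3)}_{5/4}\lesssim\jap{Nt}^{-1/5}.\label{tail}
\end{align}
If $u$ is nonradiative, $s=\pm\infty$ is allowed.
\end{lemma}

\begin{proof}
Interpolate the $L^1\to L^\infty$ bound given by \eqref{kernel} with the trivial bound on $L^2$. This yields
\begin{align*}
\norm{e^{i\tau|\nabla|}|\nabla|^{-1}P_Ng}_5\lesssim N^2\jap{N\tau}^{-6/5}\norm{P_Ng}_{5/4},
\end{align*}
and the first inequality follows from \eqref{profile}. For the second, $N\norm{P_N(u^3)}_{5/4}\lesssim\norm{u^2\nabla u}_{5/4}\lesssim1$ by \eqref{sobolev}. The case $s=\pm\infty$ follows by weak lower semicontinuity.
\end{proof}

\section{Improved integrability}\label{s3}

Until Section \ref{s6}, our nonradiative solutions will satisfy the low frequency condition
\begin{align}
\sup_{t\in\R}\norm{P_Nw(t)}_\infty\leq\eta N\qquad\text{for all }N<1,\label{small}
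\end{align}
where $\eta$ is fixed once and for all by the next proposition.

\begin{proposition}\label{integrability}
There is $\eta=\eta(A)\in(0,1)$ such that every nonradiative solution with bound $A$ which satisfies \eqref{small} obeys
\begin{align*}
\sup_{t\in\R}\big(\norm{u(t)}_{26/9}+\norm{u(t)}_3+\norm{\cE(t)}_{6/5}\big)\lesssim1.
\end{align*}
\end{proposition}

The exponents are chosen for convenience. What matters is that $\frac{26}{9}<3$ and $\frac65<\frac54$.

\begin{proof}
Set $\beta_N=\sup_t\norm{P_Nw(t)}_5\lesssim1$. We first show that $\beta_N\lesssim N^{3/2}$; implicit constants do not depend on $\eta$. Since $\norm{P_Nw(t)}_2\lesssim N^{-3/2}$, interpolation and \eqref{small} give
\begin{align}
\norm{P_Nw(t)}_3\lesssim N^{-2/3}\beta_N^{5/9}\quad\text{for all }N,\qquad\beta_N\lesssim\eta^{3/5}\quad\text{for }N<1.\label{interp}
\end{align}

Fix $N$ and write $u_\lo=P_{\leq N/16}u$ and $u_\hi=u-u_\lo$. Then $P_N(u_\lo^3)=0$ and $|u^3-u_\lo^3|\lesssim u_\lo^2|u_\hi|+|u_\hi|^3$. The kernel of $P_N$ has norm $O(1)$ in $L^1$ and $O(N)$ in $L^{5/4}$, so
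\begin{align*}
\norm{P_N(u^3)}_{5/4}\lesssim\norm{u_\lo}_{20/3}^2\norm{u_\hi}_2+N\norm{u_\hi}_3^3.
\end{align*}
By \eqref{tail} with $t=0$ and $s=\infty$, and by time translation, $\beta_N\lesssim N\sup_t\norm{P_N(u^3)}_{5/4}$. Using $\norm{P_Mu}_{20/3}\lesssim M^{1/4}\beta_M$, $\norm{u_\hi}_2\lesssim N^{-3/2}$ and \eqref{interp}, we arrive at
\begin{align}
\beta_N\lesssim\bigg(\sum_{M\leq N/16}\Big(\frac MN\Big)^{1/4}\beta_M\bigg)^2+\bigg(\sum_{M>N/16}\Big(\frac NM\Big)^{2/3}\beta_M^{5/9}\bigg)^3.\label{recur}
\end{align}

For $\epsilon>0$ the quantity $X=\sup_{N<1}(N+\epsilon)^{-3/2}\beta_N$ is finite. For $M<1$, the second bound in \eqref{interp} shows that
\begin{align*}
\beta_M\lesssim\eta^{3/10}X^{1/2}(M+\epsilon)^{3/4},\qquad\beta_M^{5/9}\lesssim\eta^{2/15}X^{1/3}(M+\epsilon)^{1/2}.
\end{align*}
Insert these in the first and second sums of \eqref{recur}, respectively. The terms with $M\geq1$ contribute $O(N^{2/3})$ to the second sum. Hence
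\begin{align*}
\beta_N\lesssim\eta^{2/5}X(N+\epsilon)^{3/2}+N^2\qquad\text{for }N<1,
\end{align*}
so that $X\lesssim\eta^{2/5}X+1$. If $\eta=\eta(A)$ is small, then $X\lesssim1$ uniformly in $\epsilon$. Thus $\beta_N\lesssim N^{3/2}$, as claimed.

Interpolating $\beta_N\lesssim\min\{N^{3/2},1\}$ with the $L^2$ bound, we find
\begin{align*}
\norm{P_Nw(t)}_p\lesssim\min\{N^{\frac72-\frac{10}p},N^{1-\frac5p}\},\qquad2\leq p\leq5.
\end{align*}
In particular,
\begin{align*}
\norm{P_Nu}_{26/9}&\lesssim\min\{N^{1/26},N^{-19/26}\},\\
\norm{P_N\nabla_{t,x}u}_{12/5}&\lesssim\min\{N^{1/3},N^{-1/12}\}.
\end{align*}
Both bounds are summable in $N$. By \eqref{sobolev} and interpolation, $u$ is then bounded in $L^3$ and $L^{24/5}$ as well, and the proposition follows.
\end{proof}

\section{Energy, flux and Morawetz bounds}\label{s4}

The classical multiplier identities hold for weak solutions, because $u^3\in L^{5/3}$ and $\nabla_{t,x}u\in L^{5/2}$ lie in dual spaces. To be precise, $v=P_{\leq N}u$ is a classical solution of
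\begin{align}
v_{tt}-\Delta v+v^3=g_N,\qquad g_N=(P_{\leq N}u)^3-P_{\leq N}(u^3).\label{moll}
\end{align}
As $N\to\infty$ we have, for each $t$ and with bounds uniform in $t$ and $N$,
\begin{align}
v\to u\text{ in }L^5,\qquad\nabla_{t,x}v\to\nabla_{t,x}u\text{ in }L^{5/2},\qquad g_N\to0\text{ in }L^{5/3}.\label{conv}
\end{align}

\begin{lemma}[Energy inequality]\label{energy}
Let $u$ be a weak solution on $[s,t]$, and let $h(\tau,y)\geq0$ be a bounded Lipschitz function with $h_\tau+|\nabla h|\leq0$. Then, with values in $[0,\infty]$,
\begin{align*}
\int h(t)\cE(t)\,dy+\frac14\int_s^t\!\int|h_\tau|\,u^4\,dy\,d\tau\leq\int h(s)\cE(s)\,dy.
\end{align*}
\end{lemma}

\begin{proof}
If $h$ has compact support, multiply \eqref{moll} by $hv_\tau$, integrate, and use \eqref{conv} to get
\begin{align*}
\int h(t)\cE(t)\,dy-\int h(s)\cE(s)\,dy=\int_s^t\!\int\big(h_\tau\cE-u_\tau\nabla h\cdot\nabla u\big)\,dy\,d\tau.
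\end{align*}
The last integrand is at most $-\frac14|h_\tau|u^4$. In general, replace $h$ by $h\,\chi((|y|+\tau)/R)$, where $\chi$ is smooth and nonincreasing, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. The product still satisfies the hypotheses, and Fatou's lemma applies as $R\to\infty$.
\end{proof}

Taking $h=1$ and reversing time, we see that $E\in[0,\infty]$ is independent of $t$. Letting $h$ approximate the indicator function of the inside or the outside of a light cone, we obtain
\begin{align}
\int_{B(x,R)}\cE(t)\,dy&\leq\int_{B(x,R+|t-s|)}\cE(s)\,dy,\label{inside}\\
\int_{|y|>R+t}\cE(t)\,dy&\leq\int_{|y|>R}\cE(0)\,dy\qquad(t\geq0).\label{outside}
\end{align}

\begin{lemma}[Morawetz estimate \cite{Morawetz}]\label{morawetz}
A weak solution on $\R$ with $E<\infty$ satisfies $\iint_{\R\times\R^5}\jap{x}^{-1}u^4\,dx\,dt\lesssim E$.
\end{lemma}

\begin{proof}
Let $m=\jap{x}$ and $Qv=\nabla m\cdot\nabla v+\frac12(\Delta m)v$. By Hardy's inequality, $\norm{Qv}_p\lesssim\norm{\nabla v}_p$ for $p=2$ and $p=\frac52$. Multiplying \eqref{moll} by $Qv$ gives
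\begin{align*}
-\frac{d}{dt}\int v_t\,Qv\,dx=\int\Big(\nabla^2m(\nabla v,\nabla v)-\tfrac14(\Delta^2m)v^2+\tfrac14(\Delta m)v^4-g_NQv\Big)dx.
\end{align*}
On $\R^5$ we have $\nabla^2m\geq0$, $\Delta m=4m^{-1}+m^{-3}$ and $\Delta^2m=-8m^{-3}-12m^{-5}-15m^{-7}$. Also $|\int v_t\,Qv\,dx|\lesssim E$. Integrate over a bounded time interval and let $N\to\infty$, using \eqref{conv}.
\end{proof}

We now come to the key estimate. By Proposition \ref{integrability}, the integral of $|u|^3$ over a time slab of length $T$ is $O(T)$. Near a light cone it is smaller by a power of $T$.

\begin{lemma}[Gain near light cones]\label{cone}
Let $u$ be as in Proposition \ref{integrability}. For all $(t,x)\in\R\times\R^5$ and $T\geq1$,
\begin{align*}
\int_{t-T}^t\int\frac{|u(s,y)|^3}{\jap{|x-y|-(t-s)}^2}\,dy\,ds\lesssim T^{59/60}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\rho=|x-y|-(t-s)$ and $H(r)=\int_r^\infty\jap{r'}^{-2}dr'$. The weight $h(s,y)=H(\rho)$ satisfies $-h_s=|\nabla h|=\jap{\rho}^{-2}$. As $H$ is bounded and $H(r)\leq1/r$ for $r>0$, Lemma \ref{energy} gives
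\begin{align*}
\int_{t-T}^t\int\jap{\rho}^{-2}u^4\,dy\,ds\leq4\norm{H(|\cdot|-T)}_6\,\norm{\cE(t-T)}_{6/5}\lesssim T^{5/6}.
\end{align*}
Now write
\begin{align}
|u|^3=(u^4)^{1/10}\big(|u|^{26/9}\big)^{9/10}.\label{split}
\end{align}
By H\"older's inequality and Proposition \ref{integrability}, the integral in the statement is $\lesssim(T^{5/6})^{1/10}\,T^{9/10}=T^{59/60}$.
\end{proof}

\section{Finite energy and rigidity}\label{s5}

This section proves Theorem \ref{liouville} under the low frequency condition.

\begin{proposition}\label{rigid}
A nonradiative solution with bound $A$ which satisfies \eqref{small} vanishes identically.
\end{proposition}

A single inequality will show both that the energy is finite and that a solution of positive energy cannot disperse.

\begin{lemma}\label{double}
Let $u$ be as in Proposition \ref{rigid}. For all $t_0\in\R$ and $M\geq1$,
\begin{align}
E\lesssim M^{-1}+M^5\int_0^\infty\jap{t}^{-61/60}\norm{u(t_0+t)}_3^3\,dt.\label{Ebound}
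\end{align}
In particular, $E<\infty$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. The function $F(t)=|\nabla|P_Nf(t)$ tends weakly to zero in $L^2$ as $t\to\pm\infty$, so
\begin{align*}
\norm{F(0)}_2^2=\lim_{T\to\infty}\lim_{T'\to\infty}\big(F(0)-F(T),\,F(0)-F(-T')\big)_{L^2}.
\end{align*}
Express both differences by \eqref{profile}. If $K_N$ denotes the kernel of $e^{it|\nabla|}P_N^2$, we get
\begin{align*}
\norm{|\nabla|P_Nw(0)}_2^2\leq\int_0^\infty\!\!\int|u(t,x)|^3\bigg(\int_{-\infty}^0\int|K_N(t-s,x-y)|\,|u(s,y)|^3\,dy\,ds\bigg)dx\,dt.
\end{align*}
Since $\jap{Nr}\geq\min\{N,1\}\jap{r}$, the bound \eqref{kernel} implies
\begin{align*}
|K_N(t-s,x-y)|\lesssim(N+N^5)\jap{t-s}^{-2}\jap{|x-y|-(t-s)}^{-2}.
\end{align*}
Divide the inner integral into the regions $T/2\leq\jap{t-s}<T$, with $T$ dyadic. Only $T>\jap{t}$ occurs. By Lemma \ref{cone}, the inner integral is at most a constant times
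\begin{align*}
(N+N^5)\sum_{T>\jap{t}}T^{-2}\,T^{59/60}\lesssim(N+N^5)\jap{t}^{-61/60}.
\end{align*}
Sum over $N\leq M$, and use $\norm{|\nabla|P_Nw(0)}_2^2\lesssim N^{-1}$ for $N>M$. This bounds $\norm{\nabla_{t,x}u(0)}_2^2=\norm{|\nabla|w(0)}_2^2$ by the right side of \eqref{Ebound}, which is finite by Proposition \ref{integrability}. Finally, $\norm{u}_4^4\leq\norm{u}_{10/3}^2\norm{u}_5^2\lesssim\norm{\nabla u}_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Suppose that $E>0$. Since $\norm{u(t)}_3$ is bounded, we can choose first $M$ and then $L$ so large that the term $M^{-1}$ and the integral over $t>L$ are absorbed by the left side of \eqref{Ebound}. Thus $\int_{t_0}^{t_0+L}\norm{u(t)}_3^3\,dt$ has a positive lower bound independent of $t_0$. By \eqref{split}, H\"older's inequality and Proposition \ref{integrability}, there is $c>0$ such that
\begin{align*}
\int_{t_0}^{t_0+L}\!\int u^4\,dx\,dt\geq2c\qquad\text{for all }t_0\in\R.
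\end{align*}
As $E<\infty$, \eqref{outside} provides $R$ with $\int_{|x|>R+t}u^4\,dx\leq c/L$ for all $t\geq0$. Taking $t_0=0,L,2L,\dots$, we conclude that
\begin{align*}
\int_0^\infty\!\!\int_{|x|\leq R+t}\frac{u^4}{\jap{x}}\,dx\,dt\geq\sum_{k\geq1}\frac{c}{\jap{R+kL}}=\infty.
\end{align*}
This contradicts Lemma \ref{morawetz}. Hence $E=0$, and $u=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

Both remaining steps produce a nonradiative solution by means of the same lemma.

\begin{lemma}[Weak limits]\label{limit}
Let $u_n$ be weak solutions with bound $A$ on intervals $I_n\ni0$ with endpoints $a_n\leq b_n$, and suppose that $\inf_n|P_1w_n(0,0)|>0$. Assume either that every $u_n$ is nonradiative, or that every $I_n$ is compact and
\begin{align*}
f_n(a_n)\rightharpoonup0,\qquad f_n(b_n)\rightharpoonup0\qquad\text{in }\dot H^{3/2}.
\end{align*}
Then, along a subsequence, $a_n\to-\infty$, $b_n\to\infty$, and $w_n(t)\rightharpoonup w(t)$ in $\dot H^{3/2}$ for every $t$, where $u=\operatorname{Re}w$ is a nonzero nonradiative solution with bound $A$.
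\end{lemma}

\begin{proof}
Extend $f_n$ to $\R$ by its endpoint values, and define $w_n$ and $u_n$ accordingly. The $f_n$ are bounded in $\dot H^{3/2}$, and weakly equicontinuous by \eqref{lip}. By the Arzel\`a--Ascoli theorem, along a subsequence $f_n(t)\rightharpoonup f(t)$ for all $t$, with $f$ weakly continuous. We may also assume that $a_n\to a\in[-\infty,0]$ and $b_n\to b\in[0,\infty]$. Put $w(t)=e^{-it|\nabla|}f(t)$ and $u=\operatorname{Re}w$. By Rellich's theorem $u_n(t)\to u(t)$ in $L^3_{\mathrm{loc}}$, so $u_n(t)^3\rightharpoonup u(t)^3$ in $L^{5/3}$. Testing \eqref{profile} and using dominated convergence, we see that $u$ is a weak solution with bound $A$ on $[a,b]\cap\R$. Moreover $P_1w(0,0)\neq0$.

Suppose that $b<\infty$. Then $f_n(b)-f_n(b_n)\rightharpoonup0$ by \eqref{lip}, so $f(b)=0$ and the energy vanishes at time $b$. By conservation it vanishes at time $0$, contradicting $w(0)\neq0$. Therefore $b=\infty$, and likewise $a=-\infty$.

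Finally, for $t>0$ and every $N$, Lemma \ref{taillemma} gives
\begin{align*}
\norm{P_Nf(t)}_5\leq\liminf_{n\to\infty}\norm{P_N(f_n(t)-f_n(b_n))}_5\lesssim\jap{Nt}^{-1/5}.
\end{align*}
Since $f$ is bounded in $\dot H^{3/2}$, it follows that $f(t)\rightharpoonup0$ as $t\to+\infty$. The same argument with $a_n$ applies as $t\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose that $u$ is a nonzero nonradiative solution with bound $A$. Call a pair $(t,N)$ a {\it bubble} if $\norm{P_Nw(t)}_\infty>\eta N$. Bubbles exist, by Proposition \ref{rigid}.

We can write $P_Nw=N^4k(N\cdot)*\nabla_{t,x}u$ with a fixed vector-valued Schwartz function $k$. Applying the Cauchy--Schwarz inequality on each cube of a grid of mesh comparable to $1/N$, we find that every bubble satisfies
\begin{align}
\eta^2\lesssim N\sup_x\int_{B(x,1/N)}\cE(t)\,dy.\label{bubble}
\end{align}
On the other hand, for each fixed $t$,
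\begin{align}
\lim_{R\to\infty}\frac1R\sup_x\int_{B(x,R)}\cE(t)\,dy=0.\label{sublinear}
\end{align}
Indeed, $\cE(t)\in L^{5/4}$ is the sum of an integrable function and a function $g$ with $\norm{g}_{5/4}$ as small as we please, and $\int_{B(x,R)}|g|\lesssim R\norm{g}_{5/4}$.

We claim that for each $n\geq1$ there is a bubble $(t_n,N_n)$ such that
\begin{align}
\text{no bubble $(t,N)$ has $N<N_n$ and $|t-t_n|\leq n/N_n$.}\label{pick}
\end{align}
If this fails for some $n$, we can choose successively bubbles $(s_j,M_j)$, $j\geq0$, with $M_{j+1}\leq M_j/2$ and $|s_{j+1}-s_j|\leq n/M_j$. Summing the geometric series gives $|s_j-s_0|\leq n/M_j$. By \eqref{bubble} and \eqref{inside},
\begin{align*}
\eta^2\lesssim M_j\sup_x\int_{B(x,(n+1)/M_j)}\cE(s_0)\,dy,
\end{align*}
which contradicts \eqref{sublinear} as $j\to\infty$. The claim is proved.

Choose $x_n$ with $|P_{N_n}w(t_n,x_n)|>\eta N_n$ and set
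\begin{align*}
u_n(t,x)=N_n^{-1}u(t_n+t/N_n,\,x_n+x/N_n).
\end{align*}
These solutions are nonradiative and $|P_1w_n(0,0)|>\eta$. By \eqref{pick}, $|P_Nw_n(t,x)|\leq\eta N$ whenever $N<1$ and $|t|\leq n$. This inequality survives weak limits. Lemma \ref{limit} therefore yields a nonzero nonradiative solution with bound $A$ which satisfies \eqref{small}, contrary to Proposition \ref{rigid}.
\end{proof}

We return to strong solutions. The next proposition charges each portion of the $L^6$ norm to one of two free waves.

\begin{proposition}\label{charge}
There is $\delta=\delta(A)>0$ with the following property. Let $u$ be a strong solution with bound $A$ on $[a,b]$, and let $J\subset[a,b]$ be a compact interval with $\norm{u}_{L^6(J)}=\epsilon_0$. Then
\begin{align}
\norm{e^{-i(t-a)|\nabla|}w(a)}_{L^6(J)}^6+\norm{e^{-i(t-b)|\nabla|}w(b)}_{L^6(J)}^6\geq\delta.\label{free}
\end{align}
\end{proposition}

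\begin{proof}
We first locate a point of concentration, by Hedberg's pointwise argument \cite{Hedberg}. Bernstein's inequality gives $\norm{P_{\leq M}u}_{L^6(J)}\lesssim(M|J|)^{1/6}$, so there is $M\sim|J|^{-1}$ with $\norm{P_{>M}u}_{L^6(J)}\geq\epsilon_0/2$. Let
\begin{align*}
B=\sup_{N>M}N^{-1}\norm{P_Nu}_{L^\infty(J)},
\end{align*}
and let $G$ be the Hardy--Littlewood maximal function of $|\nabla u|$ in the variable $x$. On $J\times\R^5$ we have $|P_Nu|\lesssim\min\{NB,N^{-1}G\}$ for $N>M$, and summation gives $|P_{>M}u|^2\lesssim BG$. By the maximal theorem and Lemma \ref{local},
\begin{align*}
\epsilon_0^2\lesssim B\norm{\nabla u}_{L^3(J)}\lesssim B.
\end{align*}
Hence $|P_Nu(t,x)|\gtrsim N$ for some $N\gtrsim|J|^{-1}$ and some $(t,x)\in J\times\R^5$. The statement of the proposition is invariant under translations and scaling, so we may assume that
\begin{align}
0\in J,\qquad|J|\gtrsim1,\qquad|P_1w(0,0)|\gtrsim1.\label{normal}
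\end{align}

If no $\delta$ exists, there are solutions $u_n$ and intervals $J_n\subset[a_n,b_n]$ satisfying \eqref{normal} for which the left side of \eqref{free} tends to zero. Along a subsequence, all $J_n$ contain a fixed interval $J_*$ of positive length. Thus $e^{-it|\nabla|}f_n(a_n)$ and $e^{-it|\nabla|}f_n(b_n)$ tend to zero in $L^6(J_*)$. The linear map $g\mapsto e^{-it|\nabla|}g$ from $\dot H^{3/2}$ to $L^6(J_*)$ is bounded and injective, so zero is the only weak limit point of the bounded sequences $f_n(a_n)$ and $f_n(b_n)$. Lemma \ref{limit} now produces a nonzero nonradiative solution, contrary to Theorem \ref{liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[a,b]\subset I$. Divide $[a,b]$ into $k$ intervals on which the $L^6$ norm of $u$ equals $\epsilon_0$, and at most one more on which it is smaller. Summing \eqref{free} over the $k$ intervals and applying \eqref{str2} to the two free waves, we get $k\delta\leq2(C_0A)^6$. As $[a,b]$ was arbitrary,
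\begin{align*}
\norm{u}_{L^6(I)}^6\leq\epsilon_0^6\Big(1+\frac{2(C_0A)^6}{\delta(A)}\Big).
\end{align*}

Lemma \ref{local} then gives $\nabla u\in L^3(I)$, and so $\nabla(u^3)\in L^{3/2}(I)$. By \eqref{profile} and \eqref{str2},
\begin{align*}
\norm{f(t)-f(s)}_{\dot H^{3/2}}\leq C_0\norm{\nabla(u^3)}_{L^{3/2}([s,t])},
\end{align*}
so $f$ has strong limits $f_\pm$ at the two ends of $I$. At a finite endpoint $w(t)$ would converge in $\dot H^{3/2}$, and local existence would continue $u$ beyond it. Hence $I=\R$, and $\norm{w(t)-e^{-it|\nabla|}f_\pm}_{\dot H^{3/2}}\to0$ as $t\to\pm\infty$. This is the asserted scattering, with $u^\pm=\operatorname{Re}(e^{-it|\nabla|}f_\pm)$.
\end{proof}

\end{document}
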